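# A short proof of the Berg–Szwarc theorem on the order of indeterminate moment problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berg and Szwarc proved that, under Berezanskiĭ's conditions, the order of an indeterminate moment problem is the exponent of convergence of the recurrence coefficients $b_n$, and that it determines the summability of the orthonormal polynomials. We prove this at full strength from three short lemmas about the recurrence, without any function theory. The same ideas give their slow-growth theorems. They also determine the maximum modulus itself up to a bounded factor.

## 1. Introduction

Let $a_n\in\mathbb R$ and $b_n>0$ for $n\ge0$, and put $b_{-1}=1$. The polynomials $P_n$ and $Q_n$ of the first and second kind are the solutions of

$$zR_n=b_nR_{n+1}+a_nR_n+b_{n-1}R_{n-1},\qquad n\ge0,\tag{1}$$

with $(P_{-1},P_0)=(0,1)$ and $(Q_{-1},Q_0)=(-1,0)$. Put

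$$P(z)=\Big(\sum_{n\ge0}|P_n(z)|^2\Big)^{1/2},\qquad M(r)=\sup_{|z|\le r}P(z),\qquad h_n=P_n(0)^2+Q_n(0)^2 .$$

The moment problem is indeterminate if and only if $\sum h_n<\infty$ [Ak]. This classical criterion is the only outside result we use. The *order* of an indeterminate problem is

$$\rho=\limsup_{r\to\infty}\frac{\log\log M(r)}{\log r}.$$

It is also the order of each entry of the Nevanlinna matrix [BP]. For $x_n\to\infty$, let $\mathcal E(x_n)=\inf\{s>0:\sum x_n^{-s}<\infty\}$, where the sum is over large $n$.

### The theorems

Put $q_n=b_n/b_{n-1}$. The hypothesis of Berg and Szwarc is

$$\sum_{n\ge1}\frac{1+|a_n|}{\sqrt{b_nb_{n-1}}}<\infty,\qquad (q_n)\text{ is eventually monotone}.\tag{H}$$

The second condition says that $(b_n)$ is eventually log-convex or eventually log-concave. Their main result consists of an unconditional statement and a converse under (H).

**Theorem A** ([BS, Theorems 1.2 and 4.7]). *Let $0<\alpha\le1$ and suppose that*

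$$K=\frac1\alpha\sum_{n\ge0}\big(|P_n(0)|^{2\alpha}+|Q_n(0)|^{2\alpha}\big)<\infty .$$

*Then the problem is indeterminate, $\sum b_n^{-\alpha}<\infty$, the series $\sum|P_n(z)|^{2\alpha}$ and $\sum|Q_n(z)|^{2\alpha}$ converge locally uniformly in $\mathbb C$, and*

$$P(z)\le\Big(\sum h_n\Big)^{1/2}\exp(K|z|^\alpha).$$

**Theorem B** ([BS, Theorems 1.4, 4.2, 4.8 and 4.11]). *Assume* (H). *Then the problem is indeterminate, and the following hold.*

(a) *If $P(z)\le C\exp(K|z|^\alpha)$ on $\mathbb C$ for some $C,K,\alpha>0$, then $1/b_n$, $P_n(0)^2$ and $Q_n(0)^2$ are $O(n^{-1/\alpha})$.*

(b) *$\rho=\mathcal E(b_n)$.*

(c) *For each $z\in\mathbb C$ and $s>0$, the series $\sum|P_n(z)|^{2s}$ converges if and only if $\sum b_n^{-s}$ does. Hence $2\rho=\inf\{p>0:\sum|P_n(z)|^p<\infty\}$.*

### Earlier proofs

Berezanskiĭ [Be] proved indeterminacy in the log-concave case with bounded $a_n$. Berg and Szwarc extend his method by four inductions: an upper and a lower estimate for each type of convexity. They obtain (a) by applying Parseval's identity on circles to the Taylor expansions of the $P_n$ and estimating the leading coefficients. For (b) they add Borel's theorem on canonical products.

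Romanov [Ro, §3.4] rederives the inequality $\rho\le\mathcal E(b_n)$ through canonical systems. He treats $a_n=0$ and refers to perturbation theory for the general case. Other classes of coefficients are treated in [PRW, Pr], with lower bounds that again come from leading coefficients. Reiffenstein obtains lower bounds from the theory of canonical systems [Re1], including $\rho\ge\mathcal E(b_n)$ for every indeterminate problem [Re2].

### What is new

Sections 2 and 3 contain the whole proof of Theorems A and B. There are three simplifications.

1. The lower bound for the growth is the inequality $P(ir)^2\ge\prod(1+r^2/b_n^2)$. It has a three-line proof and no hypotheses, and the estimate of $1/b_n$ in (a) follows on putting $r=b_n$.
2. One telescoping product covers both types of convexity, so Berezanskiĭ's induction is run once, and only at $z=0$.
3. The lower estimate for the solutions follows from the upper one by the Wronskian, with no further induction.

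We use no Taylor coefficients, Parseval identity, Borel theorem, transfer matrices or canonical systems.

Sections 4 and 5 are supplements. The first recovers the slow-growth theorems of [BS]. The second proves the following sharpening of (b), which to my knowledge is new.

**Theorem C.** *Assume* (H). *Then for $r\ge1$,*

$$\log M(r)=\sum_{n\ge0}\operatorname{arsinh}\frac r{2b_n}+O(1).$$

Several ingredients are classical. Lemma 2 is the usual variation of constants, and the induction in Lemma 3 is Berezanskiĭ's. Reducing the upper bound to $z=0$ also appears in [Ro, Pr]. Lemma 1 refines the standard proof of Carleman's criterion, which replaces the sum in (3) below by $1$ (compare [BS, Remark 4.3]). Related products occur in truncation bounds for Stieltjes continued fractions [GW].

## 2. Three lemmas

We use the Wronskian and Christoffel–Darboux identities

$$b_n(P_nQ_{n+1}-P_{n+1}Q_n)=1,\tag{2}$$

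$$b_n\operatorname{Im}\big(P_{n+1}(z)\overline{P_n(z)}\big)=\operatorname{Im}z\,\sum_{k=0}^n|P_k(z)|^2.\tag{3}$$

By (1), the left side of (2) is independent of $n$, and it equals $1$ at $n=-1$. For (3), multiply (1) for $R=P$ by $\overline{P_n(z)}$, take imaginary parts and sum.

The first two lemmas hold for arbitrary coefficients.

**Lemma 1.** *For $r>0$,*

$$P(ir)^2\ge\prod_{n\ge0}\Big(1+\frac{r^2}{b_n^2}\Big).$$

*Proof.* Let $S_n=\sum_{k=0}^n|P_k(ir)|^2$, so that $S_0=1$. Since $|P_n(ir)|\le\sqrt{S_n}$, identity (3) gives $rS_n\le b_n|P_{n+1}(ir)|\sqrt{S_n}$. Therefore

$$S_{n+1}=S_n+|P_{n+1}(ir)|^2\ge(1+r^2/b_n^2)\,S_n.\qquad\square$$

**Lemma 2.** *For $n\ge0$ we have $1/b_n\le\sqrt{h_nh_{n+1}}$ and*

$$|P_n(z)|,\ |Q_n(z)|\le\sqrt{h_n}\,\prod_{k=0}^{n-1}(1+|z|h_k).$$

*Proof.* Put $G_{n,k}=P_k(0)Q_n(0)-P_n(0)Q_k(0)$. By Cauchy–Schwarz, $|G_{n,k}|\le\sqrt{h_nh_k}$. As a function of $n$, the sequence $G_{n,k}$ solves (1) at $z=0$, with $G_{k,k}=0$ and, by (2), $G_{k+1,k}=1/b_k$. This proves the first claim and shows that $h_n>0$.

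For $R=P$ or $R=Q$ we have

$$R_n(z)=R_n(0)+z\sum_{k=0}^{n-1}G_{n,k}R_k(z).$$

Indeed, the two sides agree for $n=-1,0$, and both solve $b_nY_{n+1}+a_nY_n+b_{n-1}Y_{n-1}=zR_n(z)$. Hence $t_n=|R_n(z)|/\sqrt{h_n}$ satisfies

$$t_n\le1+|z|\sum_{k=0}^{n-1}h_kt_k .$$

The products $\prod_{k=0}^{n-1}(1+|z|h_k)$ satisfy this relation with equality, so they dominate $t_n$ by induction. $\square$

For the third lemma, put $U_n=\sqrt{b_{n-1}}\,R_n(z)$. For $n\ge1$, equation (1) becomes

$$U_{n+1}=\frac{z-a_n}{\sqrt{b_nb_{n-1}}}\,U_n-\gamma_nU_{n-1},\qquad \gamma_n=\sqrt{q_{n-1}/q_n}.\tag{4}$$

Set

$$g_n=\Big(1+\frac{|a_n|}{\sqrt{b_nb_{n-1}}}\Big)\max(1,\gamma_n).$$

**Lemma 3.** *Assume* (H). *Then $(b_n)$ is nondecreasing from some index $N$ on, $\prod g_n<\infty$, and $h_n=O(1/b_{n-1})$.*

*Proof.* Since $(q_n)$ is eventually monotone, it is eventually $\ge1$ or eventually $\le1$. The second alternative would make $(b_n)$ bounded, contrary to (H). So choose $N\ge1$ such that $(q_n)_{n\ge N}$ is monotone and $\ge1$.

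If this sequence is nondecreasing, then $\gamma_n\le1$ for $n>N$. If it is nonincreasing, then $\gamma_n\ge1$ for $n>N$, and

$$\gamma_{N+1}\cdots\gamma_n=\sqrt{q_N/q_n}\le\sqrt{q_N}.$$

In either case $\prod\max(1,\gamma_n)<\infty$, so (H) gives $\prod g_n<\infty$.

At $z=0$, equation (4) gives

$$\max(|U_{n+1}|,|U_n|)\le g_n\max(|U_n|,|U_{n-1}|).$$

Thus $(U_n)$ is bounded. Apply this to $R=P$ and $R=Q$. $\square$

## 3. Proofs of Theorems A and B

**Proof of Theorem A.** Since $\alpha\le1$, we have $\sum h_n^\alpha\le\alpha K$. Hence $\sum h_n<\infty$, and the problem is indeterminate. By Lemma 2, $b_n^{-\alpha}\le\frac12(h_n^\alpha+h_{n+1}^\alpha)$, which is summable.

For $x\ge0$ we have $(1+x)^\alpha\le1+x^\alpha\le\exp(x^\alpha)$. Lemma 2 therefore gives

$$|P_n(z)|,\ |Q_n(z)|\le\sqrt{h_n}\,\exp(K|z|^\alpha).$$

Raising this to the powers $2\alpha$ and $2$ and summing gives the remaining claims. $\square$

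**Proof of Theorem B.** For $n>N$ we have $1/b_n\le1/\sqrt{b_nb_{n-1}}$, so $\sum1/b_n<\infty$. By Lemma 3, $\sum h_n<\infty$, and the problem is indeterminate.

(a) Since $b_k\le b_n$ for $N<k\le n$, Lemma 1 gives

$$M(r)^2\ge(1+r^2/b_n^2)^{\,n-N},\qquad n>N.\tag{5}$$

With $r=b_n$ this yields $2^{n-N}\le C^2\exp(2Kb_n^\alpha)$. Thus $1/b_n=O(n^{-1/\alpha})$, and Lemma 3 gives the same estimate for $h_n$.

(b) The hypothesis of (a) holds for every $\alpha>\rho$, so $\mathcal E(b_n)\le\rho$. Conversely, suppose that $0<\alpha\le1$ and $\sum b_n^{-\alpha}<\infty$, as is the case for $\alpha=1$. Then Lemma 3 and Theorem A give $\rho\le\alpha$. Hence $\rho\le\mathcal E(b_n)$.

(c) Fix $z$. Lemmas 2 and 3 give $|P_n(z)|^2,|Q_n(z)|^2\le C_z/b_{n-1}$, which proves one implication. For the other, (2) and Cauchy–Schwarz give, for $n>N$,

$$|P_n(z)|^2+|P_{n+1}(z)|^2\ \ge\ \frac{b_n^{-2}}{|Q_n(z)|^2+|Q_{n+1}(z)|^2}\ \ge\ \frac{b_{n-1}}{2C_zb_n^2}\ =\ \frac1{2C_z\gamma_{n+1}^2\,b_{n+1}} .$$

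The $\gamma_n$ are bounded because $\prod g_n<\infty$. Hence $b_{n+1}^{-s}=O(|P_n(z)|^{2s}+|P_{n+1}(z)|^{2s})$, as required. The formula for $2\rho$ now follows from (b). $\square$

**Remark.** Without (H), Lemma 1 still gives $\#\{n:b_n\le r\}\le2\log_2M(r)$. For any indeterminate problem and any $\alpha>\rho$, the nondecreasing rearrangement $(b_n^*)$ therefore satisfies $1/b_n^*=O(n^{-1/\alpha})$. This reproves the general inequality $\rho\ge\mathcal E(b_n)$ of [Re2].

## 4. Slow growth

An *order function* [BS] is a positive continuous function $\omega$, defined for large $r$, such that $\omega(r)$ and $r/\omega(r)$ increase to infinity. Only large $r$ matter, so we take $\omega$ constant on an initial interval. Both functions are then nondecreasing on $(0,\infty)$.

Put $\beta(t)=1/\omega(1/t)$ and $\beta(0)=0$. Then $\beta(t)$ is nondecreasing and $\beta(t)/t$ is nonincreasing. Consequently $\beta$ is subadditive, and

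$$\beta(Ct)\le C\beta(t)\quad(C\ge1),\qquad \min(1,rt)\le\frac{\beta(t)}{\beta(1/r)}=\omega(r)\beta(t).\tag{6}$$

**Corollary** ([BS, Theorems 5.8, 5.9, 5.12 and 6.4]).

(i) *Suppose that the problem is indeterminate and that $\beta(P_n(0)^2)$ and $\beta(Q_n(0)^2)$ are summable. Then $\sum\beta(1/b_n)<\infty$, the series $\sum\beta(|P_n(z)|^2)$ and $\sum\beta(|Q_n(z)|^2)$ converge locally uniformly, and*

$$\log M(r)=O(\omega(r)\log r).\tag{7}$$

(ii) *Assume* (H) *and* (7). *If $\omega(r)\ge r^\varepsilon$ for some $\varepsilon>0$ and all large $r$, then $\beta(1/b_n)$ and $\beta(h_n)$ are $O((\log n)/n)$. If $\omega(r^2)=O(\omega(r))$, they are $O(1/n)$.*

(iii) *Assume* (H), *and let $L=\log$ or $L=\log\log$. Then the logarithmic or double logarithmic order, respectively, is*

$$\inf\{s>0:\log M(r)=O(L(r)^s\log r)\}=\mathcal E(L(b_n)).$$

*Proof.* (i) Subadditivity gives $\sum\beta(h_n)<\infty$. The convergence claims then follow from Lemma 2 and (6). With $h^*=\max_{n\ge0} h_n$, we also have

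$$\log(1+rh_n)\le\min(1,rh_n)\log(e+rh^*)\le\beta(h_n)\,\omega(r)\log(e+rh^*).$$

Summing over $n$ and using Lemma 2 gives (7).

(ii) In the first case, (5) with $r=b_n$ gives

$$n=O(\omega(b_n)\log b_n)=O(\omega(b_n)\log\omega(b_n)).$$

Either $\omega(b_n)\ge n$ or $\log\omega(b_n)\le\log n$, so $1/\omega(b_n)=O((\log n)/n)$.

In the second case, (5) with $r=b_n^2$ gives $(n-N)\log b_n=O(\omega(b_n)\log b_n)$, so $1/\omega(b_n)=O(1/n)$. Lemma 3 and (6) transfer both estimates to $\beta(h_n)$.

(iii) Take $\omega=L^s$. If $\sum L(b_n)^{-s}<\infty$, then Lemma 3 and (i) give (7). If (7) holds, then (ii) gives $L(b_n)^{-s}=O(1/n)$, so $\mathcal E(L(b_n))\le s$. $\square$

## 5. Proof of Theorem C

Fix $r\ge1$ and define $\lambda_n>1$ by

$$\lambda_n-\lambda_n^{-1}=r/b_n .$$

Thus $\log\lambda_n=\operatorname{arsinh}(r/(2b_n))$. Put $\Lambda_0=1$, $\Lambda_n=\lambda_0\cdots\lambda_{n-1}$ and $\Lambda=\lim\Lambda_n$. The limit is finite because $\sum1/b_n<\infty$. We show that

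$$\Lambda/\sqrt2\le P(ir)\le M(r)\le C\Lambda,$$

with $C$ independent of $r$.

**Lower bound.** Let $S_n$ be as in Lemma 1, with $S_{-1}=0$. By (3) and the arithmetic–geometric mean inequality,

$$2(\lambda_n-\lambda_n^{-1})S_n\le2|P_n(ir)||P_{n+1}(ir)|\le\lambda_n(S_n-S_{n-1})+\lambda_n^{-1}(S_{n+1}-S_n).$$

This rearranges to

$$S_{n+1}+S_n\ge\lambda_n^2\,(S_n+S_{n-1}).$$

Hence $2P(ir)^2\ge\Lambda^2$. This half does not use (H).

**Upper bound.** For $n\ge1$ put

$$w_n=\sqrt{r\Lambda_n\Lambda_{n-1}},\qquad \mu_n=w_{n+1}/w_n=\sqrt{\lambda_n\lambda_{n-1}}>1.$$

By Cauchy–Schwarz,

$$\frac r{\sqrt{b_nb_{n-1}}}+\frac1{\mu_n}\le\Big(\frac r{b_n}+\frac1{\lambda_n}\Big)^{1/2}\Big(\frac r{b_{n-1}}+\frac1{\lambda_{n-1}}\Big)^{1/2}=\mu_n .$$

For $n\ge N+2$ we have $b_{n-2}\le b_n$, hence $\mu_{n-1}\ge\mu_n$ and $w_{n-1}\le w_n/\mu_n$. It follows that

$$\frac r{\sqrt{b_nb_{n-1}}}\,w_n+w_{n-1}\le w_{n+1}.\tag{8}$$

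Let $|z|\le r$, and put $U_n=\sqrt{b_{n-1}}P_n(z)$ and $m_n=\max(|U_n|/w_n,\,|U_{n-1}|/w_{n-1})$. For $n\ge N+2$, equations (4) and (8) give

$$|U_{n+1}|\le m_n\Big(\frac{|a_n|}{\sqrt{b_nb_{n-1}}}\,w_n+\max(1,\gamma_n)\,w_{n+1}\Big)\le g_nm_nw_{n+1}.$$

So $m_{n+1}\le g_nm_n$.

For each of the indices $1\le n\le N+2$, the ratio $|U_n|/w_n$ is bounded independently of $r$ and $z$. Indeed, $U_n$ is a polynomial of degree $n$, while $\lambda_k\ge r/b_k$ gives $w_n\ge c_nr^n$ with $c_n>0$ independent of $r$.

Since $\prod g_n<\infty$, there is a constant $C\ge1$, independent of $r$ and $z$, such that $|U_n|\le Cw_n$ for all $n\ge1$. That is,

$$|P_n(z)|^2\le C^2\frac r{b_{n-1}}\Lambda_n\Lambda_{n-1}=C^2(\Lambda_n^2-\Lambda_{n-1}^2).$$

The sum telescopes, giving $P(z)^2\le1+C^2(\Lambda^2-1)\le C^2\Lambda^2$. $\square$

**Example: the type.** Suppose that (H) holds and $b_n\sim cn^{1/\rho}$, with $c>0$ and $0<\rho<1$. Then

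$$\lim_{r\to\infty}\frac{\log M(r)}{r^\rho}=(2c)^{-\rho}\int_0^\infty\frac{ds}{(\sinh s)^\rho}.$$

To see this, note that any finite number of terms in Theorem C contribute $O(\log r)$. By comparison with $(c\pm\varepsilon)n^{1/\rho}$, it suffices to evaluate the sum over $n\ge1$ with $b_n=cn^{1/\rho}$. By monotonicity, this sum differs by $O(\log r)$ from

$$\int_0^\infty\operatorname{arsinh}\frac{r}{2ct^{1/\rho}}\,dt=\int_0^\infty\Big(\frac r{2c\sinh s}\Big)^{\rho}ds .$$

Up to normalisation, the constant is the one in Valent's conjecture on the type, proved by Bochkov [Bo].

## References

[Ak] N. I. Akhiezer, *The Classical Moment Problem and Some Related Questions in Analysis*, Oliver & Boyd, 1965.

[Be] Yu. M. Berezanskiĭ, Expansion according to eigenfunctions of a partial difference equation of order two, *Trudy Moskov. Mat. Obšč.* 5 (1956), 203–268.

[Bo] I. Bochkov, Polynomial birth–death processes and the second conjecture of Valent, arXiv:1712.03571.

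[BP] C. Berg and H. L. Pedersen, On the order and type of the entire functions associated with an indeterminate Hamburger moment problem, *Ark. Mat.* 32 (1994), 1–11.

[BS] C. Berg and R. Szwarc, On the order of indeterminate moment problems, *Adv. Math.* 250 (2014), 105–143; arXiv:1310.0247.

[GW] W. B. Gragg and D. D. Warner, Two constructive results in continued fractions, *SIAM J. Numer. Anal.* 20 (1983), 1187–1197.

[Pr] R. Pruckner, Density of the spectrum of Jacobi matrices with power asymptotics, arXiv:1704.06789.

[PRW] R. Pruckner, R. Romanov and H. Woracek, Bounds on order of indeterminate moment sequences, arXiv:1512.08146.

[Re1] J. Reiffenstein, Growth estimates for Nevanlinna matrices of order larger than one half, arXiv:2501.11400.

[Re2] J. Reiffenstein, Nevanlinna matrix estimates without regularity conditions, preprint, 2025.

[Ro] R. Romanov, Order problem for canonical systems and a conjecture of Valent, arXiv:1502.04402.

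The attributions to [GW] and [Re2] are from memory, and no proof above depends on them.
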